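\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\law}{\mathcal L}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{Vol}

\begin{document}

\title{Pr\'ekopa--Leindler inequalities with a quadratic gain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cordero-Erausquin, Livshyts and Rotem showed that the Pr\'ekopa--Leindler inequality holds with the weight $e^{c|x|^2/2}$ for functions which are even and strongly log-concave. We remove both assumptions: when the weighted measures are log-concave and have a common barycenter, a bound on their covariances is enough. The admissible $c$ does not depend on the dimension, and after normalization the best value of $1/c$ is within $4/3$ of the Kannan--Lov\'asz--Simonovits constant. We also remove convexity altogether under Talagrand's transport inequality, and show by an example that a Poincar\'e inequality is not sufficient.
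\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $0<t<1$, and let $f,g,h:\RR^n\to(-\infty,\infty]$ be measurable functions with
\begin{equation}\label{eq:hyp}
h((1-t)x+ty)\le(1-t)f(x)+tg(y),\qquad x,y\in\RR^n.
\end{equation}
By the Pr\'ekopa--Leindler inequality \cite{Pr,Le}, $\int e^{-h}\ge(\int e^{-f})^{1-t}(\int e^{-g})^t$, and any log-concave weight may be inserted in the three integrals. Cordero-Erausquin, Livshyts and Rotem \cite[Theorem 1.1]{CLR} recently found that symmetry allows a log-convex weight. If $f$ and $g$ are even, and $f-c|x|^2$ and $g-c|x|^2$ are convex, then \eqref{eq:hyp} implies
\begin{equation}\label{eq:CLR}
\int e^{-h}e^{\frac c2|x|^2}\ge
\left(\int e^{-f}e^{\frac c2|x|^2}\right)^{1-t}
\left(\int e^{-g}e^{\frac c2|x|^2}\right)^{t}.
\end{equation}
In this note we ask what is really needed for \eqref{eq:CLR}.

It is convenient to absorb the weight. Subtracting $\frac c2|x|^2$ from $f,g,h$ gives functions $F,G,H$ for which \eqref{eq:hyp} reads
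\begin{equation}\label{eq:H}
H((1-t)x+ty)\le(1-t)F(x)+tG(y)+\frac c2\,t(1-t)|x-y|^2 .
\end{equation}
We always assume that $e^{-F}$ and $e^{-G}$ have finite positive integrals. Write $\mu_F$ for the probability measure proportional to $e^{-F}$, and $b_F$ for its barycenter. We say that $(F,G)$ \emph{admits the gain $c$} if, for every $t$ and every measurable $H$ satisfying \eqref{eq:H},
\begin{equation}\label{eq:gain}
\int e^{-H}\ge e^{-\frac c2t(1-t)|b_F-b_G|^2}
\left(\int e^{-F}\right)^{1-t}\left(\int e^{-G}\right)^{t}.
\end{equation}
For equal barycenters this is \eqref{eq:CLR}. Two narrow Gaussians with different centers show that the first factor cannot be improved. The theorem of \cite{CLR} says that $(F,G)$ admits the gain $c$ when $F-\frac c2|x|^2$ and $G-\frac c2|x|^2$ are even and convex.

The strongly log-concave case has also been studied by other methods. Aishwarya and Rotem \cite{AR} derived improved convexity of entropy from Poincar\'e inequalities along Wasserstein geodesics. Han and Zhu \cite{HZ1} proved such inequalities, in sharp form, between strongly log-concave measures; see also \cite{AL,GMW}. Milman, Nakamura and Tsuji \cite{MNT} obtained Gaussian Brunn--Minkowski inequalities for centered sets. In view of these works, the mere replacement of evenness by centering in \eqref{eq:CLR} should be regarded as known. Our concern is the convexity assumption.

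\medskip

In Section \ref{sec:main} we treat all log-concave functions. Let $\lambda(\mu)$ denote the spectral gap of $\mu$, the largest $\lambda$ such that $\lambda\var_\mu\phi\le\int|\nabla\phi|^2\dd\mu$ for all smooth $\phi$. For $\kappa\ge0$ and $\sigma>0$, let $\cC_n(\kappa,\sigma)$ be the class of $V:\RR^n\to(-\infty,\infty]$ such that $V-\frac\kappa2|x|^2$ is convex and $\cov(\mu_V)\preceq\sigma^2\id$. Put
\[
\lambda_n(\kappa,\sigma)=\inf\{\lambda(\mu_V):\ V\in\cC_n(\kappa,\sigma)\}.
\]

\begin{theorem}\label{thm:main}
If $F,G\in\cC_n(\kappa,\sigma)$, then $(F,G)$ admits every gain $0<c\le\lambda_n(\kappa,\sigma)$. In particular it admits every gain
\begin{equation}\label{eq:explicit}
0<c\le\max\left\{\frac{\sqrt\kappa}{\sigma},\ \frac1{161\,\sigma^2}\right\}.
\end{equation}
\end{theorem}

The first term in \eqref{eq:explicit} comes from Klartag's improved Lichnerowicz inequality \cite{Kl}. The second comes from the solution of the Kannan--Lov\'asz--Simonovits (KLS) conjecture in the recent preprints \cite{SZ,BKL,BK}, with the constant of \cite{Mi}. The first assertion of the theorem uses neither result. In the original notation we obtain the following.

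\begin{corollary}\label{cor:main}
Let $c>0$ and $\kappa\ge0$, and let $f-\frac{c+\kappa}2|x|^2$ and $g-\frac{c+\kappa}2|x|^2$ be convex. Suppose that the probability measures proportional to $e^{-f+\frac c2|x|^2}$ and $e^{-g+\frac c2|x|^2}$ have the same barycenter, and covariances at most
\[
\max\left\{\frac\kappa{c^2},\ \frac1{161\,c}\right\}\id .
\]
Then \eqref{eq:hyp} implies \eqref{eq:CLR}.
\end{corollary}

For $\kappa=c$ the covariance condition holds automatically by the Brascamp--Lieb inequality \cite{BL}. Thus the corollary contains \cite[Theorem 1.1]{CLR} with the same constant. For $\kappa=0$ no strong convexity is left. For example, if $A,B$ are convex bodies whose uniform measures are centered and have identity covariance, then
\[
\int_{(1-t)A+tB}e^{-t(1-t)d(z)^2/322}\dd z\ge\vol(A)^{1-t}\vol(B)^t,
\]
where $d(z)$ is the least value of $|x-y|$ over $x\in A$, $y\in B$ with $(1-t)x+ty=z$.

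As in \cite{CLR}, we take the second variation along the inf-convolution of $f$ and $g$. The difficulty is that this interpolation does not preserve covariance bounds, as one sees by averaging a ball of radius $\sqrt n$ and a very thin cone of height $n$. We therefore replace $\log\int e^{-F}$ by a smaller functional, in which the barycenter and the covariance are controlled by Lagrange multipliers.

In Section \ref{sec:optimal} we show that the appearance of the KLS constant is unavoidable. Let $C_n$ be the supremum of $1/\lambda(\mu)$ over isotropic log-concave measures on $\RR^n$.

\begin{proposition}\label{prop:optimal}
Let $c_n$ be the supremum of the gains admitted by all pairs in $\cC_n(0,1)$. Then $c_n\le\frac14$ and
\[
C_n-\frac43\le\frac1{c_n}\le C_n .
\]
\end{proposition}

An earlier link of this kind, between the thin-shell constant and stability of the Brunn--Minkowski inequality, is due to Eldan and Klartag \cite{EK}.

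\medskip

In Section \ref{sec:T2} we give up convexity. Write $W_2$ for the quadratic Wasserstein distance and $D$ for relative entropy. A probability measure $\mu$ with barycenter $b$ satisfies Talagrand's inequality $T_2(\sigma)$ if $W_2^2(\nu,\mu)\le2\sigma^2D(\nu\|\mu)$ for all $\nu$. It is $\sigma$-subgaussian if $\int e^{\langle\theta,x-b\rangle}\dd\mu\le e^{\sigma^2|\theta|^2/2}$ for all $\theta$.

\begin{theorem}\label{thm:T2}
Let $F,G$ be measurable. If $\mu_F$ satisfies $T_2(\sigma)$ and $\mu_G$ is $\sigma$-subgaussian, then $(F,G)$ admits every gain $0<c\le1/(128\sigma^2)$.
\end{theorem}

By the Otto--Villani theorem \cite{OV}, this applies to any two measures which satisfy a log-Sobolev inequality.

These results suggest a common generalization. A spectral gap is all that the infinitesimal form of \eqref{eq:gain} requires, and it bounds the covariance, so it suffices in the log-concave case. It also follows from $T_2$, and it is known to improve the Gaussian log-Sobolev inequality without any convexity \cite{FIL}. One may therefore expect a spectral gap for $\mu_F$ and $\mu_G$ to be the only hypothesis needed. In Section \ref{sec:example} we disprove this, even if a constant factor may be lost.

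\begin{theorem}\label{thm:example}
For every $c>0$ there are a dimension $n$ and a pair $(F,G)$ on $\RR^n$ with $\lambda(\mu_F),\lambda(\mu_G)\ge1$ which does not admit the gain $c$.
\end{theorem}

We do not determine the exact value of $\inf_nc_n\in[\frac1{161},\frac14]$, and we do not claim that the constant $128$ is optimal.

\section{Preliminaries}

For smooth $V$ and $\mu=\mu_V$, let $L_\mu u=\Delta u-\langle\nabla V,\nabla u\rangle$. For $u\in C_c^\infty$ and smooth $\phi$ we have $\int\phi L_\mu u\dd\mu=-\int\langle\nabla\phi,\nabla u\rangle\dd\mu$, as well as Bochner's identity
\begin{equation}\label{eq:bochner}
\int(L_\mu u)^2\dd\mu=\int\left(\|\nabla^2u\|_{HS}^2+\langle\nabla^2V\nabla u,\nabla u\rangle\right)\dd\mu .
\end{equation}
The functions $L_\mu u$, $u\in C_c^\infty$, are dense among the functions of mean zero in $L^2(\mu)$; see \cite{CFM}.

We quote two spectral estimates. If $V\in\cC_n(\kappa,\sigma)$, then $\lambda(\mu_V)\ge\sqrt\kappa/\sigma$ by \cite[Theorem 1.3]{Kl}. Moreover $C_n\le161$ for every $n$ by \cite[Theorem 1]{Mi}. A linear change of variables gives $\lambda_n(0,\sigma)=1/(C_n\sigma^2)$, so the second assertion of Theorem \ref{thm:main} follows from the first.

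\subsection*{Inf-convolution}
Let $f_0,f_1$ be smooth, with Hessians between $m\id$ and $M\id$, where $0<m\le M$. Their inf-convolution is
\[
f_s(z)=\inf_{(1-s)x+sy=z}\bigl((1-s)f_0(x)+sf_1(y)\bigr)=\bigl((1-s)f_0^*+sf_1^*\bigr)^*(z),
\]
where $*$ is the Legendre transform. It is smooth in $(s,z)$, obeys the same Hessian bounds, and satisfies
\begin{equation}\label{eq:second}
\ddot f_s=\left\langle(\nabla^2f_s)^{-1}\nabla\dot f_s,\nabla\dot f_s\right\rangle,
\qquad|\dot f_s|+|\ddot f_s|\le C(1+|z|^2).
\end{equation}
See \cite[Lemma 2.2 and the proof of Proposition 3.2]{CLR}.

\subsection*{Transport and entropy}
We write $\gamma_s$ for the centered Gaussian measure with covariance $s\id$. For a random vector $X$, we write $\law(X)$ for its law and $\|X\|=(\EE|X|^2)^{1/2}$. Convexity of relative entropy, applied to an optimal coupling, gives the standard bound
\begin{equation}\label{eq:reverse}
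D(\nu*\gamma_s\|\mu*\gamma_s)\le\frac{W_2^2(\nu,\mu)}{2s}.
\end{equation}
The mutual information $I(X;Y)=\EE D(\law(X|Y)\|\law(X))$ is symmetric, and it is at most $\EE D(\law(X|Y)\|\rho)$ for every probability measure $\rho$. By the Gibbs variational principle, $\mu$ is $\sigma$-subgaussian if and only if
\begin{equation}\label{eq:subg}
\left|\int x\dd\nu-\int x\dd\mu\right|^2\le2\sigma^2D(\nu\|\mu)
\end{equation}
for all $\nu$ with a finite first moment. In particular, $T_2(\sigma)$ implies that $\mu$ is $\sigma$-subgaussian.

The next lemma is contained in McCann's proof of the Pr\'ekopa--Leindler inequality.

\begin{lemma}\label{lem:mccann}
Let $\mu_F,\mu_G$ have finite second moments, let $\pi$ be their $W_2$-optimal coupling, and let $k\in L^1(\pi)$. If $H((1-t)x+ty)\le(1-t)F(x)+tG(y)+k(x,y)$ for all $x,y$, then
\[
\log\int e^{-H}\ge(1-t)\log\int e^{-F}+t\log\int e^{-G}-\int k\dd\pi .
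\]
\end{lemma}

\begin{proof}
Normalize $\int e^{-F}=\int e^{-G}=1$ and let $(X,Y)\sim\pi$. By \cite{Mc}, the vector $Z=(1-t)X+tY$ has a density $\rho$. The Monge--Amp\`ere equation and the concavity of $\log\det$ give $\rho(Z)\le e^{-(1-t)F(X)-tG(Y)}$ almost surely. Hence
\[
\int e^{-H}\ge\EE\frac{e^{-H(Z)}}{\rho(Z)}\ge\EE e^{-k(X,Y)}\ge e^{-\EE k(X,Y)}.\qedhere
\]
\end{proof}

\section{Second variation under a covariance constraint}\label{sec:main}

We start with the infinitesimal inequality. Its proof is the $L^2$ argument of \cite{CFM}, used in the same way in \cite[Proposition 3.1]{CLR}.

\begin{lemma}\label{lem:local}
Let $V$ be smooth and convex, let $\mu=\mu_V$, and let $0<c\le\lambda(\mu)$. Then every smooth $\phi\in L^2(\mu)$ satisfies
\[
\min_{b\in\RR^n}\var_\mu\bigl(\phi+\langle b,x\rangle\bigr)\le
\int\left\langle(\nabla^2V+c\,\id)^{-1}\nabla\phi,\nabla\phi\right\rangle\dd\mu .
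\]
\end{lemma}

\begin{proof}
Let $\rho$ be the component of $\phi$ orthogonal to the affine functions, so that the left-hand side is $\int\rho^2\dd\mu$. Choose $u_j\in C_c^\infty$ with $-L_\mu u_j\to\rho$ in $L^2(\mu)$. Then
\[
\int\nabla u_j\dd\mu=-\int x\,L_\mu u_j\dd\mu\longrightarrow\int x\rho\dd\mu=0 .
\]
Put $A=\nabla^2V+c\,\id$. By \eqref{eq:bochner} and the Poincar\'e inequality for the partial derivatives of $u_j$,
\begin{align*}
\int\left(-2\phi L_\mu u_j-(L_\mu u_j)^2\right)\dd\mu
&\le\int\bigl(2\langle\nabla\phi,\nabla u_j\rangle-\langle A\nabla u_j,\nabla u_j\rangle\bigr)\dd\mu+c\left|\int\nabla u_j\dd\mu\right|^2\\
&\le\int\langle A^{-1}\nabla\phi,\nabla\phi\rangle\dd\mu+o(1).
\end{align*}
The left-hand side tends to $\int\rho^2\dd\mu$.
\end{proof}

Fix $\sigma>0$ and define
\[
\cP(F)=\inf_{a\in\RR^n,\ Q\succeq0}\left\{\log\int e^{-F(x)-\langle a,x\rangle-\frac12\langle Qx,x\rangle}\dd x+\frac{\sigma^2}2\tr Q\right\}.
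\]
This functional is non-increasing in $F$. It is unchanged when a linear function is added to $F$, and $\cP(F+r)=\cP(F)-r$ for a constant $r$. Directly from the definition,
\begin{equation}\label{eq:P}
\cP(F)\le\log\int e^{-F},\qquad
\cP\left(F+\frac\eta2|x|^2\right)\ge\cP(F)-\frac{\eta n\sigma^2}2\quad(\eta\ge0).
\end{equation}
By Jensen's inequality, the first relation is an equality when $b_F=0$ and $\cov(\mu_F)\preceq\sigma^2\id$. The next statement makes no assumption on moments, and $e^{-F}$, $e^{-G}$ need not even be integrable in it.

\begin{proposition}\label{prop:constrained}
Let $F-\frac\kappa2|x|^2$ and $G-\frac\kappa2|x|^2$ be convex, with $\cP(F)$ and $\cP(G)$ finite, and let $0<c\le\lambda_n(\kappa,\sigma)$. If $H$ satisfies \eqref{eq:H}, then
\[
\log\int e^{-H}\ge(1-t)\cP(F)+t\cP(G).
\]
\end{proposition}

\begin{proof}
\textbf{Step 1: smooth potentials.}
Suppose that $F,G$ are smooth, with Hessians between $m\id$ and $M\id$ for some $M\ge m>\kappa$. Let $f_s$ be the inf-convolution of $f_0=F+\frac c2|x|^2$ and $f_1=G+\frac c2|x|^2$, and put $F_s=f_s-\frac c2|x|^2$. Then $\nabla^2F_s\succeq m\id$, and \eqref{eq:H} says that $H\le F_t$. By \eqref{eq:P}, it suffices to show that $P(s)=\cP(F_s)$ lies above its chord on $[0,1]$.

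Let $J(s,a,Q)$ be the expression minimized in the definition of $\cP(F_s)$. Restrict the integral to the ball of radius $\sigma/4$ centered at $-\frac\sigma4a/|a|$ (at $0$ if $a=0$), and apply Jensen's inequality. This gives
\[
J(s,a,Q)\ge-C+\frac\sigma4|a|+\frac{3\sigma^2}8\tr Q,
\]
with $C$ independent of $s,a,Q$. So the infimum is attained in a fixed compact set, and $P$ is continuous.

Fix $s_0\in(0,1)$ and a minimizer $(a,Q)$ at $s_0$. Put
\[
V=F_{s_0}+\langle a,x\rangle+\tfrac12\langle Qx,x\rangle,\qquad\mu=\mu_V .
\]
Differentiation in $a$ shows that $\mu$ is centered. The one-sided derivative in $Q$ in the direction $\theta\otimes\theta$ is non-negative, which means that $\int\langle\theta,x\rangle^2\dd\mu\le\sigma^2|\theta|^2$. Since $Q\succeq0$, we conclude that $V\in\cC_n(\kappa,\sigma)$, and therefore $\lambda(\mu)\ge c$.

We also have $\nabla^2V+c\,\id=\nabla^2f_{s_0}+Q\succeq\nabla^2f_{s_0}$. Hence Lemma \ref{lem:local} and \eqref{eq:second} provide $b\in\RR^n$ with
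\[
\var_\mu\bigl(\dot f_{s_0}+\langle b,x\rangle\bigr)\le\int\ddot f_{s_0}\dd\mu .
\]
The function $j(s)=J(s,a+(s-s_0)b,Q)$ then satisfies
\[
j\ge P,\qquad j(s_0)=P(s_0),\qquad
j''(s_0)=\var_\mu\bigl(\dot f_{s_0}+\langle b,x\rangle\bigr)-\int\ddot f_{s_0}\dd\mu\le0 .
\]
Differentiation under the integral is justified by the bound in \eqref{eq:second}.

Suppose that $P$ falls below its chord $\ell$ somewhere. For small $\e>0$, the function $P-\ell+\e s(1-s)$ has a negative minimum at an interior point $s_0$. Then $j-\ell+\e s(1-s)$ also has a minimum at $s_0$, so $j''(s_0)\ge2\e$. This is a contradiction.

\medskip\noindent
\textbf{Step 2: general potentials.}
Fix $\eta>0$, and put $f=F+\frac{c+\eta}2|x|^2$ and $g=G+\frac{c+\eta}2|x|^2$. Consider the Moreau envelopes
\[
f^\e=\left(f^*+\tfrac\e2|\cdot|^2\right)^*\le f,\qquad g^\e=\left(g^*+\tfrac\e2|\cdot|^2\right)^*\le g .
\]
Their inf-convolution at time $t$ is $h^\e=((1-t)f^*+tg^*+\frac\e2|\cdot|^2)^*$. For small $\e$, the distributional Hessians of these three functions lie between $(\kappa+c+\eta/2)\id$ and $\e^{-1}\id$.

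Convolution with a narrow even mollifier preserves these bounds and changes $f^\e,g^\e$ by a uniformly small amount. So the conclusion of Step 1 holds for $f^\e-\frac c2|x|^2$ and $g^\e-\frac c2|x|^2$. Together with \eqref{eq:P} and the monotonicity of $\cP$, this gives
\[
\log\int e^{-h^\e+\frac c2|x|^2}\ge(1-t)\cP(F)+t\cP(G)-\frac{\eta n\sigma^2}2 .
\]
As $\e\downarrow0$, the function $h^\e$ increases to the lower semicontinuous envelope of the inf-convolution of $f$ and $g$. A convex function agrees with this envelope almost everywhere, so the limit is at least $H+\frac c2|x|^2$ almost everywhere. We apply dominated convergence, and then let $\eta\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $d=b_F-b_G$, and define
\begin{gather*}
\tilde F(x)=F(x+b_F)+ct\langle d,x\rangle,\qquad
\tilde G(y)=G(y+b_G)-c(1-t)\langle d,y\rangle,\\
\tilde H(z)=H\bigl(z+(1-t)b_F+tb_G\bigr)-\tfrac c2t(1-t)|d|^2 .
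\end{gather*}
Expanding $|x-y+d|^2$ shows that this triple again satisfies \eqref{eq:H}. Since $\cP$ ignores linear terms, $\cP(\tilde F)=\cP(F(\cdot+b_F))=\log\int e^{-F}$, and likewise for $G$. Proposition \ref{prop:constrained} now gives \eqref{eq:gain}.
\end{proof}

\begin{remark}
Let $F=\frac\kappa2|x|^2$ and $G=\frac{\kappa'}2|x|^2$ with $\kappa'>\kappa>0$. A direct computation shows that \eqref{eq:gain} at $t=\frac12$ requires $c\le\sqrt{\kappa\kappa'}$. Letting $\kappa'\downarrow\kappa$, we see that \eqref{eq:explicit} is sharp when $\kappa\sigma^2=1$.
\end{remark}

\section{The optimal gain and the KLS constant}\label{sec:optimal}

\begin{proof}[Proof of Proposition \ref{prop:optimal}]
Theorem \ref{thm:main} gives $c_n\ge1/C_n$. Conversely, suppose that all pairs in $\cC_n(0,1)$ admit the gain $c$. We claim that for $V\in\cC_n(0,1)$, $\mu=\mu_V$ and $\phi\in C_c^\infty$,
\begin{equation}\label{eq:linearized}
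\var_\mu\phi\le\frac1c\int|\nabla\phi|^2\dd\mu+c\,|\cov_\mu(\phi,x)|^2 .
\end{equation}
We may convolve $\mu$ with a narrow Gaussian, multiply its density by a wide one, and contract slightly. So it is enough to consider smooth, strongly convex $V$ with $\cov(\mu)\prec\id$.

For small $\e>0$, both $F=V+\e\phi$ and $G=V-\e\phi$ belong to $\cC_n(0,1)$. With $C$ depending only on $\phi$,
\begin{align*}
\frac{F(z+w)+G(z-w)}2+\frac c2|w|^2
&\ge V(z)+\e\langle\nabla\phi(z),w\rangle+\frac{c-C\e}2|w|^2\\
&\ge V(z)-\frac{\e^2|\nabla\phi(z)|^2}{2(c-C\e)} .
\end{align*}
Thus the last expression is an admissible $H(z)$ for $t=\frac12$. Moreover $b_F-b_G=-2\e\cov_\mu(\phi,x)+O(\e^2)$. The terms of order $\e^2$ in the logarithm of \eqref{eq:gain} give \eqref{eq:linearized}.

Now let $\mu$ be the product of standard exponential measures, and let $\phi=e^{x_1/2}\chi(x_1/R)$ with $0\ne\chi\in C_c^\infty(1,2)$. This choice is allowed after a cutoff in the other variables. As $R\to\infty$, we have $\cov_\mu(\phi,x)\to0$, $\var_\mu\phi\sim R\int\chi^2$ and $\int|\nabla\phi|^2\dd\mu\sim\frac R4\int\chi^2$. Hence $c\le\frac14$.

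Finally, for isotropic $\mu$, Bessel's inequality gives $|\cov_\mu(\phi,x)|^2\le\var_\mu\phi$. So \eqref{eq:linearized} yields
\[
C_n\le\frac1{c(1-c)}=\frac1c+\frac1{1-c}\le\frac1c+\frac43 .\qedhere
\]
\end{proof}

\section{A gain without convexity}\label{sec:T2}

The proof of Theorem \ref{thm:T2} rests on a dimension-free contraction property of Gaussian convolution. Chen and Niles-Weed \cite{CN} found the large-time asymptotics of this contraction, and Han and Zhu \cite{HZ2} found the sharp factor for strongly log-concave measures.

\begin{lemma}\label{lem:contraction}
Let $\mu_0,\mu_1$ be centered. If $\mu_0$ satisfies $T_2(\sigma)$ and $\mu_1$ is $\sigma$-subgaussian, then for all $s>0$,
\[
W_2^2(\mu_0*\gamma_s,\mu_1*\gamma_s)\le\frac{8\sigma^2}s\,W_2^2(\mu_0,\mu_1).
\]
\end{lemma}

\begin{proof}
Let $(X,Y)$ be an optimal coupling of $\mu_0,\mu_1$, and let $v=Y-X$. Let $Z,Z'$ be standard Gaussian vectors, independent of each other and of $(X,Y)$. Put
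\[
O_r=X+rv+\sqrt s\,Z\quad(0\le r\le1),\qquad U=v+2\sigma Z' .
\]
The laws of $O_r$ solve the continuity equation with velocity $\EE[v|O_r]$. By \cite[Theorem 8.3.1]{AGS},
\begin{equation}\label{eq:speed}
W_2(\mu_0*\gamma_s,\mu_1*\gamma_s)\le\int_0^1\bigl\|\EE[v|O_r]\bigr\|\dd r .
\end{equation}
Both $X$ and $Y$ are $\sigma$-subgaussian. By the Cauchy--Schwarz inequality $v$ is $2\sigma$-subgaussian, so $U$ is centered and $\sqrt8\,\sigma$-subgaussian. Applying \eqref{eq:subg} to $\law(U|O_r)$ gives
\begin{equation}\label{eq:info}
\bigl\|\EE[v|O_r]\bigr\|^2=\bigl\|\EE[U|O_r]\bigr\|^2\le16\sigma^2I(U;O_r).
\end{equation}

To bound this information, first note that \eqref{eq:reverse} gives
\[
I(U;X)\le\EE D\bigl(\law(U|X)\,\|\,\gamma_{4\sigma^2}\bigr)\le\frac{\|v\|^2}{8\sigma^2}.
\]
By $T_2(\sigma)$, it follows that $\EE W_2^2(\law(X|U),\mu_0)\le\|v\|^2/4$. The triangle inequality then gives
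\[
\EE W_2^2\bigl(\law(X+rv|U),\mu_0\bigr)\le\left(\tfrac12+r\right)^2\|v\|^2 .
\]
Using \eqref{eq:reverse} once more,
\[
I(U;O_r)\le\EE D\bigl(\law(O_r|U)\,\|\,\mu_0*\gamma_s\bigr)\le\frac{(\frac12+r)^2\|v\|^2}{2s}.
\]
We insert this in \eqref{eq:info} and \eqref{eq:speed}, and use $\int_0^1(\frac12+r)\dd r=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:T2}]
We may assume that $\int e^{-F}=\int e^{-G}=1$ and $\int e^{-H}<\infty$. Let $s=32\sigma^2$. Put $F^a(x)=F(x)+\frac{|x-a|^2}{2s}$ and $e^{-\hat F}=e^{-F}*\gamma_s$, and use the same notation for $G$ and $H$.

For $a,b\in\RR^n$, the triple $F^a$, $G^b$, $H^{(1-t)a+tb}$ satisfies the hypothesis of Lemma \ref{lem:mccann} with
\[
k_{a,b}(x,y)=\frac{t(1-t)}2\left(c|x-y|^2-\frac1s\bigl|(x-y)-(a-b)\bigr|^2\right).
\]
Let $\pi_{a,b}$ be the optimal coupling of $\mu_{F^a}$ and $\mu_{G^b}$. It is unique, and hence weakly continuous in $(a,b)$. The lemma gives
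\[
\hat H((1-t)a+tb)\le(1-t)\hat F(a)+t\hat G(b)+\int k_{a,b}\dd\pi_{a,b}.
\]

Let $(A,B)$ be the optimal coupling of $\mu_F*\gamma_s$ and $\mu_G*\gamma_s$. Given $(A,B)$, let $(X,Y)$ have law $\pi_{A,B}$. By Bayes' formula, $X\sim\mu_F$ and $Y\sim\mu_G$. Write $d=b_F-b_G$, $\xi=X-Y-d$ and $\zeta=A-B-d$. A second application of Lemma \ref{lem:mccann} gives
\[
\log\int e^{-H}=\log\int e^{-\hat H}\ge\frac{t(1-t)}2\left(\frac{\|\xi-\zeta\|^2}s-c\|\xi\|^2-c|d|^2\right).
\]
Optimality of a coupling is preserved when the marginals are translated. So Lemma \ref{lem:contraction}, applied to the centered translates of $\mu_F$ and $\mu_G$, shows that $\|\zeta\|\le\frac12\|\xi\|$. Therefore
\[
\frac{\|\xi-\zeta\|^2}s\ge\frac{\|\xi\|^2}{128\sigma^2}\ge c\|\xi\|^2,
\]
and \eqref{eq:gain} follows.
\end{proof}

\section{A spectral gap is not sufficient}\label{sec:example}

In the example below, a sample from $\mu_F$ has some large coordinates which come in pairs. A sample from $\mu_G$ has one more, without a partner. It is often impossible to tell which one this is, and so $\mu_G$ has a spectral gap. On the other hand, the mismatch keeps the two measures far apart.

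\begin{proof}[Proof of Theorem \ref{thm:example}]
Throughout, $C$ denotes absolute constants, $C_c$ denotes constants depending only on $c$, and $N$ is an integer which is large in terms of $c$. We construct probability densities $e^{-F},e^{-G}$ with spectral gaps at least $1/C$, and a function $H$ satisfying \eqref{eq:H} for $t=\frac12$, such that
\[
\int e^{-H}\to0\quad\text{and}\quad|b_F-b_G|\to0\qquad\text{as }N\to\infty .
\]
For this purpose we may assume $c\le1$. Since $c$ is arbitrary, the theorem follows by a dilation.

\medskip\noindent
\textbf{Step 1: the measures.}
Let $L=2\log N$. Fix a smooth $\beta_0:[0,1]\to[0,1]$ which equals $0$ on $[0,0.8]$, equals $1$ on $[0.9,1]$, and has positive derivative in between. Put $\alpha_0(r)=(1-\beta_0(r))r+2\beta_0(r)(1-r)$, and define a curve by
\[
\psi(r)=(\alpha(r),\beta(r))=L\bigl(\alpha_0(r/L),\beta_0(r/L)\bigr),\qquad0\le r\le L .
\]
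The curve $(\alpha_0,\beta_0)$ is an injective immersion, so
\begin{equation}\label{eq:curve}
|\psi'|\le C,\qquad|\psi''|\le C/L,\qquad|r-r'|\le C|\psi(r)-\psi(r')| .
\end{equation}
Also, $\alpha(r)\le r$ for all $r$, and $\alpha(r)\ge2(L-r)$ for $r\ge0.8L$.

Let $E$ be the edge set of the complete bipartite graph with $N$ left and $N$ right vertices. We work in dimension $n=N^2+2N$, with basis vectors $e_a$ for the edges and $e_v$ for the vertices. For $u\in[0,L]^E$ put
\[
\Gamma(u)=\sum_{a\in E}\Gamma_a(u_a),\qquad\Gamma_{lm}(r)=\alpha(r)e_{lm}+\beta(r)(e_l+e_m).
\]
Let $\Omega$ be the convex set of $u\in[0,L]^E$ such that
\[
u_a+u_b\le1.55L\ \text{ for distinct adjacent edges }a,b,\qquad\sum_ae^{2(u_a-L)}\le200 .
\]
Let $\PP$ be the probability measure on $[0,L]^E$ proportional to $e^{-\sum u_a}$. There are at most $N^3=e^{1.5L}$ adjacent pairs, and the last sum has mean $1$. Hence $\PP(\Omega^c)\le\frac1{200}+o(1)$. In particular, the density $p$ of $\PP(\cdot\,|\Omega)$ satisfies $p(u)\le Ce^{-\sum u_a}$.

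Let $\varphi$ be the standard Gaussian density conditioned on $[-\delta L,\delta L]$, where $\delta=\delta(c)>0$ is chosen in Step 4. Take independent $u\sim p$ and $\eta\sim\varphi^{\otimes n}$, and an independent uniform left vertex $k$. Let $e^{-F}$ and $e^{-G}$ be the densities of
\[
X=\Gamma(u)+\eta\qquad\text{and}\qquad Y=X+Le_k .
\]
Then $|b_F-b_G|=L/\sqrt N\to0$.

\medskip\noindent
\textbf{Step 2: the spectral gaps.}
Attaching independent random signs to the coordinates of $u$ produces a log-concave vector, since $\Omega$ is convex and closed under decreasing a coordinate. Its covariance is diagonal and bounded. By the KLS theorem its spectral gap is at least $1/C$, and so is that of $u$.

On $\Omega$, the edges with $\beta'(u_a)\ne0$ are pairwise disjoint. So the partial derivatives of $\Gamma$ are orthogonal and bounded, and $\Gamma$ is $C$-Lipschitz on $\Omega$. The spectral gap of $\eta$ is at least $1$. Therefore $\lambda(\mu_F)\ge1/C$.

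For $Y$ we condition on $k$:
\begin{equation}\label{eq:mixture}
\var\phi(Y)\le C\,\EE|\nabla\phi(Y)|^2+\var\EE[\phi(Y)|k].
\end{equation}
Let $k'$ be sampled afresh from $\law(k|Y)$, and let $q$ be the probability that $k'=k$. By symmetry, the transition matrix from $k$ to $k'$ has diagonal entries $q$ and equal off-diagonal entries. Its eigenvalue on vectors of mean zero is therefore at most $q$. This eigenvalue is the squared norm of $\EE[\,\cdot\,|k]$ on functions of $Y$ with mean zero. So the last term in \eqref{eq:mixture} is at most $q\var\phi(Y)$, and it remains to bound $q$ away from $1$.

Let $\mathcal G$ be the set of pairs $(k,u)$ such that exactly one edge $lm$ has $u_{lm}\ge L-1$, its left end $l$ differs from $k$, and $u_{km}\le2$. When $k$ is uniform and $u\sim\PP$, the probability of $\mathcal G$ tends to $(e-1)e^{1-e}(1-e^{-2})>\frac14$. On $\mathcal G$ make the replacements
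\[
k\mapsto l,\qquad u_{lm}\mapsto2(L-u_{lm}),\qquad u_{km}\mapsto L-u_{km}/2 .
\]
This is an involution of $\mathcal G$ which changes $k$ and preserves $\Gamma(u)+Le_k$. It has Jacobian $1$ and changes the density by a factor of at most $e^3$.

The set of points of $\mathcal G$ for which both $u$ and its image lie in $\Omega$ has probability at least $\frac14-(1+e^3)\PP(\Omega^c)\ge\frac18$. Conditioning on $\Omega$ only increases this probability. At such a point and at its image, the conditional probabilities of $k'\ne k$ add up to at least $1$. Hence $1-q\ge\frac1{8(1+e^3)}$, and $\lambda(\mu_G)\ge1/C$.

\medskip\noindent
\textbf{Step 3: comparing two configurations.}
Fix a left vertex $k$ and $u,u'\in\Omega$, and put
\[
\Delta=\Gamma(u)-\Gamma(u')-Le_k .
\]
Call an edge $a$ \emph{high} if $\max(u_a,u'_a)>0.8L$. A high edge is \emph{regular} if $|u_a-u'_a|\le0.05L$. Let $S$ be the set of the other high edges. By the definition of $\Omega$, a regular edge meets no other high edge, and every vertex meets at most two high edges. So $S$ is a disjoint union of cycles and paths. Let $\tau(S)$ be the number of paths. We claim that
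\begin{equation}\label{eq:Delta}
\sum_{a\text{ regular}}|u_a-u'_a|^2+\bigl(1+\tau(S)\bigr)L^2\le C|\Delta|^2 .
\end{equation}

If $a$ is the only high edge at a vertex $v\ne k$, then $\Delta_a^2+\Delta_v^2=|\psi(u_a)-\psi(u'_a)|^2$. We apply this and \eqref{eq:curve} at the right end of every regular edge, and at one end of every path. This proves \eqref{eq:Delta} with $\tau(S)$ in place of $1+\tau(S)$.

It remains to show that $L\le C|\Delta|$ when there are no paths. If $k$ meets no high edge, then $\Delta_k=-L$. If $k$ lies on a regular edge $km$, then $\Delta_k-\Delta_m=-L$. Otherwise $k$ lies on two edges $a,b\in S$, with $u_a,u'_b>0.8L$ and $u'_a,u_b<0.8L$. In this case $\Delta_k=\beta(u_a)-\beta(u'_b)-L\le-\beta(u'_b)$, so
\[
\Delta_b^2+\Delta_k^2\ge|\psi(u_b)-\psi(u'_b)|^2\ge L^2/C .
\]
This proves \eqref{eq:Delta}.

For $a\in S$, write $i_a=\min(u_a,u'_a)$ and $j_a=L-\max(u_a,u'_a)$. The bounds on $\alpha$ and the definition of $\Omega$ give
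\begin{equation}\label{eq:ij}
|\Delta_a|\ge2j_a-i_a,\qquad\sum_{a\in S}e^{-2j_a}\le400 .
\end{equation}
The \emph{pattern} $\omega$ of $(u,u')$ records the set $S$ and, for each $a\in S$, the integers $\lfloor i_a\rfloor$, $\lfloor j_a\rfloor$ and the sign of $u_a-u'_a$.

\medskip\noindent
\textbf{Step 4: the function $H$.}
Keep $k,u,u'$ as above and let $x,y\in\RR^n$. Put $z=\frac{x+y}2$, $\bar u=\frac{u+u'}2$, $\eta=x-\Gamma(u)$ and $\eta'=y-Le_k-\Gamma(u')$. We estimate
\[
R=\sqrt{p(u)\varphi^{\otimes n}(\eta)\,p(u')\varphi^{\otimes n}(\eta')}\ e^{-\frac c8|x-y|^2}.
\]
The Gaussian form of $\varphi$ supplies a factor $e^{-|\eta-\eta'|^2/8}$. Since $x-y=\Delta+\eta-\eta'$ and $c\le1$,
\[
R\le Ce^{-\sum\bar u_a}\,\varphi^{\otimes n}\Bigl(w-\sum_ad_a\Bigr)\,e^{-\frac c{16}|\Delta|^2},
\]
where
\[
w=z-\Gamma(\bar u)-\tfrac L2e_k,\qquad d_a=\tfrac12\bigl(\Gamma_a(u_a)+\Gamma_a(u'_a)\bigr)-\Gamma_a(\bar u_a).
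\]
The vector $d_a$ vanishes unless $a$ is high, and $|d_a|\le C|u_a-u'_a|^2/L$ by \eqref{eq:curve}.

At most $3|S|$ coordinates correspond to the edges of $S$ and their ends. Each of these coordinates of $\sum_ad_a$ is determined by $\omega$ up to an error $C$. There we bound $\varphi$ by a translate, depending only on $\omega$, of $\sup_{|r|\le C}\varphi(\cdot+r)$. This function has integral at most $C$.

In every other coordinate we use
\[
\varphi(w_i-r)\le\bar\varphi(w_i)e^{\delta L|r|},\qquad\text{where }\ \bar\varphi=\sup_r\varphi(\cdot-r)e^{-\delta L|r|}.
\]
We have $\bar\varphi=\varphi$ on $[-\delta L,\delta L]$, and $\int\bar\varphi=1+2\varphi(\delta L)/(\delta L)\le1+1/n$. Only regular edges contribute to these coordinates, so by \eqref{eq:Delta} the total loss is at most $e^{C\delta|\Delta|^2}$. We choose $\delta$ with $C\delta\le c/32$. Then
\[
R\le Ce^{-\sum\bar u_a}\,\Pi_\omega(w)\,e^{-\frac c{32}|\Delta|^2},\qquad\int\Pi_\omega\le C^{1+|S|},
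\]
for a function $\Pi_\omega$ depending only on the pattern.

Let $\e_\omega$ be the supremum of $e^{-c|\Delta|^2/32}$ over pairs in $\Omega$ with pattern $\omega$. For $a\in S$, the pattern confines $\bar u_a=(L-j_a+i_a)/2$ to an interval of length $1$. Let $B_\omega\subset[0,L]^E$ be the box given by these restrictions. We have shown that
\[
R\le M_k(\bar u,z):=C\sum_\omega\e_\omega\mathbf 1_{B_\omega}(\bar u)\,e^{-\sum\bar u_a}\,\Pi_\omega\bigl(z-\Gamma(\bar u)-\tfrac L2e_k\bigr).
\]
The Pr\'ekopa--Leindler inequality in the variable $u$ now gives
\[
e^{-\frac12F(x)-\frac12F(y-Le_k)-\frac c8|x-y|^2}\le\int M_k(\bar u,z)\dd\bar u .
\]
Since $e^{-G(y)}\le\max_ke^{-F(y-Le_k)}$, the function $H$ defined by
\[
e^{-H(z)}=\sum_k\int M_k(\bar u,z)\dd\bar u
\]
satisfies \eqref{eq:H} with $t=\frac12$.

\medskip\noindent
\textbf{Step 5: summing over patterns.}
From now on $i_a,j_a$ denote the integer parts. As $e^{-L/2}=1/N$,
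\[
\iint M_k\le C\sum_\omega\e_\omega\prod_{a\in S}\frac CNe^{(j_a-i_a)/2}.
\]
We split $\frac c{32}|\Delta|^2$ into two halves. For the first we use \eqref{eq:Delta}. For the second we use $\frac c{64}\Delta_a^2\ge\frac38|\Delta_a|-C_c$ and \eqref{eq:ij}. Moreover $\sum_{a\in S}e^{-2j_a}\le C$ for every pattern which occurs. So there is $c'=c'(c)>0$ such that, for every $K>0$,
\[
\e_\omega\le e^{CK-c'(1+\tau(S))L^2}\prod_{a\in S}C_c\exp\left(-\tfrac38(2j_a-i_a)-Ke^{-2j_a}\right).
\]
After summation over its sign and its two integers, each edge of $S$ contributes at most
\[
\frac{C_c}N\sum_{i,j\ge0}\exp\left(-\frac i8-\frac j4-Ke^{-2j}\right).
\]
By dominated convergence, we can fix $K=K(c)$ so that this is at most $\frac1{2N}$.

There are at most $N^r$ cycles and $2N^{r+1}$ paths with $r$ edges. Summing over the components of $S$, we obtain
\[
\sum_S\frac{e^{-c'\tau(S)L^2}}{(2N)^{|S|}}\le\exp\Bigl(\sum_{r\ge1}2^{-r}\bigl(1+2Ne^{-c'L^2}\bigr)\Bigr)\le e^2 .
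\]
Consequently $\int e^{-H}\le C_cNe^{-c'L^2}$. This tends to $0$ because $L=2\log N$, and the proof is complete.
\end{proof}

\end{document}
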